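\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ntt}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}

\title{K-stability near a nef anticanonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
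For a projective manifold $X$ with $-K_X$ nef, we prove that the K-stability threshold of $-K_X+\eps H$ tends to $\delta_\infty-1$, where $\delta_\infty$ is the limit of the $\delta$-invariants. For small $\eps$, these classes therefore contain cscK metrics if $\delta_\infty>1$, and contain none if $\delta_\infty<1$. No semiampleness is assumed. We compute $\delta_\infty$ in numerical dimension one, and treat blow-ups of $\PP^2$ and $\PP^3$ that have no anticanonical fibration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{CscK metrics at the boundary of the ample cone}
The existence of a constant scalar curvature K\"ahler (cscK) metric on a polarized manifold $(X,L)$ is now known to be equivalent to a form of K-stability \cite{BoJ25}, \cite{DZ}. This condition remains hard to test. The best understood case is $L=-K_X$, where stability is measured by the $\delta$-invariant \cite{Fuj}, \cite{Li17}, \cite{FO}, \cite{BlJ}. For other polarizations the Mabuchi functional has an additional energy term, which the $\delta$-invariant does not see.

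One expects this term to be harmless when $L$ is close to $\pm K_X$, even if $\pm K_X$ is only nef. For the canonical class the expectation is a theorem. Jian, Shi and Song \cite{JSS} found cscK metrics in the classes $K_X+\eps H$, with $H$ ample, when $K_X$ is semiample. Sj\"ostr\"om Dyrefelt \cite{SD} and Song \cite{So} then showed that it is enough for $K_X$ to be nef.

\subsection{Nef anticanonical classes}
We study the problem of the opposite sign.

\begin{ques}\label{ques}
Let $X$ be a projective manifold with $-K_X$ nef, and let $H$ be ample. When does $-K_X+\eps H$ contain a cscK metric for all small $\eps>0$?
\end{ques}

This time there are obstructions, as Fano manifolds show. The case where $-K_X$ is big concerns crepant resolutions of Fano varieties; see \cite{BJT} and \cite{Crep}. The case where $-K_X$ defines a fibration over a curve was treated by Hattori \cite{Hat}, who expressed the answer through the log canonical thresholds of the fibres. In both cases $-K_X$ is semiample, and stability can be read on the anticanonical model.

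Semiampleness is a real restriction here, because abundance fails for anticanonical classes. It fails for the blow-up of $\PP^2$ at nine very general points, and for that of $\PP^3$ at eight very general points \cite{LO}. On such varieties the volume of $-K_X+\eps H$ tends to zero, but there is no base on which to pose a limiting problem.

There are also general sufficient conditions, which combine the $\delta$-invariant with a positivity condition for the additional term \cite{Zh}, \cite{Hat}. They can be far from sharp in this setting. If $-K_X$ is big and contracts a divisor to a point, the numerical criterion for J-stability \cite{Ch}, \cite[\S3]{Hat} leads to the requirement $\delta\ge\dim X-o(1)$, whereas the expected threshold is $1$.

\subsection{Main results}
Let $(X,\Delta)$ be a projective klt pair and $L$ an ample $\Q$-line bundle. We write $\delta(L)$ for the $\delta$-invariant and $\sigma(L)$ for the divisorial stability threshold of Boucksom and Jonsson (Definition \ref{de-sigma}). For a nef $\Q$-line bundle $D$ we put
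\[
\delta_\infty(D):=\lim_{\eps\to0}\delta(D+\eps H)\in(0,\infty].
\]
Proposition \ref{prop-limit} shows that the limit exists and does not depend on the ample $\Q$-line bundle $H$. Here and below, $\eps$ is a positive rational number.

\begin{mainthm}\label{thmA}
Let $(X,\Delta)$ be a projective klt pair such that $D=-(K_X+\Delta)$ is nef. Then, for every ample $\Q$-line bundle $H$,
\[
\lim_{\eps\to0}\sigma(D+\eps H)=\delta_\infty(D)-1.
\]
In particular, the following hold for all sufficiently small $\eps$.
\begin{enumerate}
\item If $\delta_\infty(D)>1$, then $(X,\Delta,D+\eps H)$ is uniformly K-stable. If moreover $X$ is smooth and $\Delta=0$, then $c_1(D+\eps H)$ contains a cscK metric.
\item If $\delta_\infty(D)<1$, then $(X,\Delta,D+\eps H)$ is not divisorially semistable. If moreover $X$ is smooth and $\Delta=0$, then $c_1(D+\eps H)$ contains no cscK metric.
\end{enumerate}
\end{mainthm}

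This answers Question \ref{ques} in every dimension and every numerical dimension, except at the critical value $\delta_\infty=1$. There the theorem says only that the threshold tends to zero, and we do not decide existence.

The main ingredient is an estimate that holds near an arbitrary nef class. For a divisorial measure $\mu$, let $\|\mu\|_L$ be its energy and $\Ent(\mu)$ its entropy (see \S\ref{subsec-div}). The additional term mentioned above is the left-hand side of the next inequality.

\begin{mainthm}\label{thmB}
Let $(X,\Delta)$ be a projective klt pair of dimension $n$, and let $D$ and $H$ be $\Q$-line bundles with $D$ nef and $H$ ample. There is a constant $C$ such that
\[
\eps\,\frac{d}{d\eps}\|\mu\|_{D+\eps H}\ \ge\ -C\,\eps^{1/(4n)}\Ent(\mu)
\]
for all $\eps\in(0,1]$ and all divisorial measures $\mu$. The constant depends only on $n$, the numbers $D^j\cdot H^{n-j}$ and a positive lower bound for the $\alpha$-invariant of $D+H$.
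\end{mainthm}

It is essential that the right-hand side involves the entropy. With $\|\mu\|$ in its place, the inequality would be a J-stability statement, which is false for the divisorial contractions above.

In numerical dimension one, the invariant $\delta_\infty$ has a closed formula.

\begin{mainthm}\label{thmC}
Let $(X,\Delta)$ be a projective klt pair of dimension at least two, and let $D$ be a nef $\Q$-line bundle of numerical dimension one. Then
\[
\delta_\infty(D)=2\inf_B\ \lct(X,\Delta;B),
\]
where $B$ runs over the effective $\Q$-Cartier $\Q$-divisors numerically equivalent to $D$, and $\inf\emptyset=\infty$.
\end{mainthm}

When $D$ is pulled back from a curve, this is Hattori's convergence theorem \cite[\S4.2]{Hat}. His proof uses the fibres throughout, so a different argument is needed in general. We apply these results to the two classical families of non-abundant anticanonical classes.

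\begin{maincor}\label{corD}
Let $H$ be any ample $\Q$-line bundle on $X$, and let $\eps$ be sufficiently small.
\begin{enumerate}
\item Let $X$ be a smooth rational surface with $-K_X$ nef but not semiample, and let $B$ be the unique member of $|-K_X|$. If $B$ is reduced, then $-K_X+\eps H$ contains a cscK metric. If $B$ has a component of multiplicity at least three, then it contains none.
\item Let $\Gamma\subset\PP^3$ be a smooth complete intersection of two quadrics. Let $X$ be the blow-up of $\PP^3$ at distinct points $p_1,\dots,p_8\in\Gamma$ such that $\mathcal O_\Gamma(2)(-\sum p_i)$ is not torsion. Then $\delta_\infty(-K_X)=3/2$, and $-K_X+\eps H$ contains a cscK metric.
\end{enumerate}
\end{maincor}

No further genericity is required of the points. The surfaces in (1) were classified by Sakai \cite{Sak}, and $B$ has the shape of one of Kodaira's singular fibres. The only types left undecided are $I_N^*$, for which $\delta_\infty=1$.

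\subsection*{Organization of the paper and outline of the proofs}
Section \ref{sec-pre} collects the results that we quote.

Section \ref{sec-energy} proves Theorem \ref{thmB}. Let $k$ be the difference between $\dim X$ and the numerical dimension of $D$. For a suitable flag, almost all of the Okounkov body of $D+\eps H$ lies over a small $k$-dimensional simplex. This simplex replaces the missing fibre. It shows that, up to a small error, every linear subseries of $D+\eps H$ grows with $\eps$ at least as fast as the complete series. To integrate the error we need a tail estimate, and this is where the entropy enters. The shape of Okounkov bodies near a nef class was studied in \cite{CHPW}. The principle that entropy controls more than the energy is familiar in pluripotential theory \cite{DGL}.

Section \ref{sec-main} proves the other results. For Theorem \ref{thmA} we follow the scheme of \cite{Hat}: we bound the entropy by the $\delta$-invariant, pass to the limit in $\delta$, and estimate the remaining term separately. For Theorem \ref{thmC} we use multiplier ideals and the Hodge index theorem to separate the fixed part of a linear system from a mobile part of small multiplicity.

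\section{Preliminaries}\label{sec-pre}
We work over $\mathbb C$. Throughout, $(X,\Delta)$ is a projective klt pair of dimension $n$, with $\Delta$ a $\Q$-divisor. We write $x_+=\max\{x,0\}$, and we often omit pullbacks by birational morphisms from the notation.

\subsection{Volumes}
We use the following facts on a smooth projective variety $Y$ of dimension $n$.

\begin{enumerate}[(V1)]
\item The volume is continuous on $N^1(Y)_\R$, and it does not decrease when a pseudoeffective class is added. On the big cone $\vol^{1/n}$ is concave, and hence so is $\log\vol$ \cite{Laz}.

\item On the big cone the volume is $C^1$, and its derivative at $M$ in the direction $\theta$ is $n\,\theta\cdot\langle M^{n-1}\rangle$. The class $\langle M^{n-1}\rangle$ is nonnegative on effective divisors, equals $M^{n-1}$ when $M$ is nef, and satisfies $M\cdot\langle M^{n-1}\rangle=\vol(M)$. If $M'-M$ is pseudoeffective and $\theta$ is nef, then $\theta\cdot\langle M^{n-1}\rangle\le\theta\cdot\langle M'^{\,n-1}\rangle$ \cite{BFJ}. Consequently $s\mapsto\vol(M+s\theta)$ is convex for every class $M$ and every nef class $\theta$.

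\item Let $M$ be a big $\Q$-divisor, and let $mP_m$ be the moving part of $|mM|$ on a resolution of its base ideal. Then $\vol(M)=\limsup_m P_m^n$ \cite[\S11.4]{Laz}.

\item Given an admissible flag, a big $\Q$-divisor $M$ has an Okounkov body $\mathsf O(M)\subset\R^n$ of Euclidean volume $|\mathsf O(M)|=\vol(M)/n!$. These bodies are homogeneous in $M$, and $\mathsf O(M)+\mathsf O(M')\subset\mathsf O(M+M')$ \cite{LM}.

\item Nef classes $P,\Theta,D$ satisfy the reverse Khovanskii--Teissier inequality \cite{LX}, \cite{JL}
\[
\binom nk(\Theta^k\cdot P^{n-k})(P^k\cdot D^{n-k})\ge(P^n)(\Theta^k\cdot D^{n-k}).
\]
\end{enumerate}

\subsection{The $\alpha$-invariant and the $\delta$-invariant}
A \emph{divisorial valuation} is either the trivial valuation or a valuation $v=c\ord_E$, where $c\in\Q_{>0}$ and $E$ is a prime divisor on a resolution of $X$. Its log discrepancy with respect to $(X,\Delta)$ is denoted by $A(v)$. For nontrivial $v$ and ample $L$, put $\vol(L-tv)=\vol(L-c^{-1}tE)$ and
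\[
T_L(v)=\sup\{t:\vol(L-tv)>0\},\qquad S_L(v)=\frac1{L^n}\int_0^\infty\vol(L-tv)\,dt .
\]
The functions $A$, $T_L$ and $S_L$ vanish at the trivial valuation. With $v$ running over the nontrivial divisorial valuations, set
\[
\alpha(L)=\inf_v\frac{A(v)}{T_L(v)},\qquad\delta(L)=\inf_v\frac{A(v)}{S_L(v)} .
\]
Both invariants are positive, and continuous on the ample cone \cite{BlJ}. The following estimate is well known.

\begin{lem}\label{lem-cone}
If $v$ is nontrivial and $0\le t\le T_L(v)$, then
\[
1-\frac{\vol(L-tv)}{L^n}\ge\Big(\frac t{T_L(v)}\Big)^n .
\]
\end{lem}

\begin{proof}
We may assume that $v=\ord_E$. Take a flag that starts with $E$. By \cite[\S4.5]{LM}, the first coordinate $x_1$ maps $\mathsf O(L)$ onto $[0,T_L(v)]$, and the part of $\mathsf O(L)$ where $x_1\ge t$ has volume $\vol(L-tv)/n!$. The homothety of ratio $t/T_L(v)$ centred at a point of $\mathsf O(L)$ with $x_1=0$ maps $\mathsf O(L)$ into $\mathsf O(L)\cap\{x_1\le t\}$.
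\end{proof}

\subsection{Divisorial stability}\label{subsec-div}
A \emph{divisorial measure} is a probability measure $\mu=\sum_{i=1}^rm_i[v_i]$, with all $m_i>0$, supported on finitely many divisorial valuations. Its \emph{entropy} is $\Ent(\mu)=\sum m_iA(v_i)$.

Fix a resolution $Y$ of $X$ on which all the nontrivial $v_i$ are given by prime divisors. For $\xi\in\R^r$ and $\lambda\in\R$, let $G_{\xi,\lambda}$ be the smallest effective $\R$-divisor on $Y$ such that $v_i(G_{\xi,\lambda})\ge\lambda-\xi_i$ for every nontrivial $v_i$. Put $q_L(\xi,\lambda)=0$ if some trivial $v_i$ has $\xi_i<\lambda$, and otherwise put
\[
q_L(\xi,\lambda)=\frac{\vol(L-G_{\xi,\lambda})}{L^n}.
\]
This function is nonincreasing in $\lambda$, and equals $1$ for $\lambda\le\min_i\xi_i$. For any $\lambda_0\le\min_i\xi_i$, the number
\[
S_L(\xi)=\lambda_0+\int_{\lambda_0}^\infty q_L(\xi,\lambda)\,d\lambda
\]
is the mean weight of the filtration $\min_i(v_i+\xi_i)$ of the section ring. The \emph{energy} of $\mu$ is given by the Legendre transform (see \cite{BoJ21}, \cite{BoJ23})
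\begin{equation}\label{eq-energy}
\|\mu\|_L=\sup_{\xi\in\R^r}\Big(S_L(\xi)-\sum_im_i\xi_i\Big).
\end{equation}
For a Dirac mass this gives $\|[v]\|_L=S_L(v)$. In general $S_L(\xi)\le\xi_i+S_L(v_i)$ for every $i$, and so
\begin{equation}\label{eq-delta}
\|\mu\|_L\le\sum_im_iS_L(v_i)\le\delta(L)^{-1}\Ent(\mu).
\end{equation}
The supremum in \eqref{eq-energy} is attained. Indeed, the function to be maximized is continuous, and it is unchanged when the same constant is added to all the $\xi_i$. On $\{\min_i\xi_i=0\}$ it is at most $\max_iS_L(v_i)-\sum m_i\xi_i$.

By \cite{BoJ23}, the function $L\mapsto\|\mu\|_L$ is $C^1$ and homogeneous of degree one on the ample cone. We denote its derivative in the direction $\theta$ by $\nabla_\theta\|\mu\|_L$.

\begin{de}[\cite{BoJ23}]\label{de-sigma}
The \emph{divisorial stability threshold} of $(X,\Delta,L)$ is
\[
\sigma(L)=\inf_\mu\frac{\Ent(\mu)+\nabla_{K_X+\Delta}\|\mu\|_L}{\|\mu\|_L},
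\]
where $\mu$ runs over the divisorial measures other than the Dirac mass at the trivial valuation. The polarized pair is \emph{divisorially semistable} if $\sigma(L)\ge0$.
\end{de}

The numerator is the non-Archimedean Mabuchi functional of the metric whose Monge--Amp\`ere measure is $\mu$. We need the following consequences.

\begin{thm}\label{thm-ytd}
Let $L$ be an ample $\Q$-line bundle.
\begin{enumerate}
\item If $\sigma(L)>0$, then $(X,\Delta,L)$ is uniformly K-stable. If in addition $X$ is smooth and $\Delta=0$, then $c_1(L)$ contains a cscK metric \cite{BoJ23}, \cite{Li22}, \cite{CC}.
\item If $X$ is smooth, $\Delta=0$ and $c_1(L)$ contains a cscK metric, then $\sigma(L)\ge0$ \cite{BoJ25}.
\end{enumerate}
\end{thm}

\section{Variation of the energy near a nef class}\label{sec-energy}

\begin{ntt}\label{ntt}
From now on $D$ is a nef $\Q$-line bundle of numerical dimension $\nu$, and $H$ is an ample $\Q$-line bundle. We put $k=n-\nu$ and, for $\eps\in(0,1]$,
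\[
L_\eps=D+\eps H,\qquad V_\eps=L_\eps^n,\qquad V_\eps^0=\binom nk\eps^k\,(D^\nu\cdot H^k).
\]
Thus $V^0_\eps$ is the term of lowest order in the polynomial $V_\eps$. There is a constant $C_0>0$, depending only on $n$ and the numbers $D^j\cdot H^{n-j}$, such that
\[
0\le V_\eps-V_\eps^0\le C_0\eps V_\eps .
\]
We also put $W(s)=V_{(1+s)\eps}/V_\eps$. This is a convex combination of the functions $(1+s)^j$ with $k\le j\le n$, in which $(1+s)^k$ has weight at least $1-C_0\eps$. Hence
\begin{equation}\label{eq-W}
W'(0)\le k+nC_0\eps,\qquad W(s)\le(1+s)^n\quad(s\ge0).
\end{equation}
\end{ntt}

\subsection{Growth of linear subseries}

\begin{lem}\label{lem-growth}
Let $G$ be an effective $\R$-divisor on a resolution $Y$ of $X$. Then, for all $s\ge0$,
\[
\vol(L_{(1+s)\eps}-G)\ge(1+s)^k\big(\vol(L_\eps-G)-(V_\eps-V_\eps^0)\big).
\]
\end{lem}

\begin{proof}
For $k=0$ this follows from (V1). For $k=n$ we have $D\equiv0$, so the left-hand side is at least $\vol((1+s)(L_\eps-G))$. Assume that $0<k<n$. By continuity we may take $G$ and $s>0$ rational, and we may assume that $L_\eps-G$ is big.

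Choose $a>0$ such that $aH$ is very ample, and choose general sections $h_1,\dots,h_{n-1}$ of $aH$. Let $X_j=\{h_1=\dots=h_j=0\}$, and let $X_n$ be a general point of the curve $X_{n-1}$. This is an admissible flag on $X$. It lifts to $Y$, and its last point lies outside $G$. We form all Okounkov bodies with respect to this flag, and we write points of $\R^n$ as $(t,y)\in\R^k\times\R^\nu$. Put
\[
\Sigma=\{t\in\R_{\ge0}^k:t_1+\dots+t_k\le\eps/a\}.
\]
The valuation vector of $h_j$ is the $j$-th basis vector, and that of a general section of $aH$ is zero. Therefore
\begin{equation}\label{eq-simplex}
\Sigma\times\{0\}\subset\mathsf O(\eps H).
\end{equation}

Let $t$ be a rational interior point of $\Sigma$. Then $N=D+(\eps-a\sum t_j)H$ is ample. For large and divisible $m$, every nonzero section of $mN|_{X_k}$ therefore lifts to $X$. Multiplying the lift by $\prod_{j\le k}h_j^{mt_j}$ gives a section of $mL_\eps$. It follows that the fibre of $\mathsf O(L_\eps)$ over $t$ contains the Okounkov body of $N|_{X_k}$, whose volume is
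\[
\frac{N^\nu\cdot(aH)^k}{\nu!}\ge\frac{a^k(D^\nu\cdot H^k)}{\nu!}.
\]
By convexity, the volume of the fibre is continuous in the interior of $\Sigma$. Since $|\Sigma|=(\eps/a)^k/k!$, we obtain
\[
n!\,\big|\mathsf O(L_\eps)\cap(\Sigma\times\R^\nu)\big|\ge V_\eps^0 .
\]

Now let $Q=\mathsf O(L_\eps-G)\cap(\Sigma\times\R^\nu)$. As $G$ is effective and misses the point $X_n$, we have $\mathsf O(L_\eps-G)\subset\mathsf O(L_\eps)$. Hence
\[
n!\,|Q|\ge\vol(L_\eps-G)-(V_\eps-V_\eps^0).
\]
If $(t,y)\in Q$, then \eqref{eq-simplex} and (V4) give
\[
((1+s)t,y)=(t,y)+s\,(t,0)\in\mathsf O(L_\eps-G+s\eps H).
\]
The map $(t,y)\mapsto((1+s)t,y)$ multiplies volumes by $(1+s)^k$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop-derivative}
In the situation of Lemma \ref{lem-growth}, assume that $L_\eps-G$ is big, and put
\[
q(s)=\frac{\vol(L_{(1+s)\eps}-G)}{V_{(1+s)\eps}} .
\]
There is a constant $C_1>0$, depending only on $n$ and $C_0$, such that
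\[
q'(0)\ge-\min\big\{C_1\sqrt\eps,\ n(1-q(0))\big\}.
\]
\end{prop}

\begin{proof}
Put $f(s)=q(s)W(s)$ and $M=L_\eps-G$. Then $f(0)=q(0)\in(0,1]$ and
\begin{equation}\label{eq-qprime}
q'(0)=f'(0)-f(0)W'(0).
\end{equation}

Let $\eta=C_0\eps$. Lemma \ref{lem-growth} gives $f(s)\ge(1+s)^k(f(0)-\eta)$. Suppose first that $f(0)\ge2\eta$. The function $\log f$ is concave, so for every $s>0$
\[
f'(0)\ge\frac{f(0)}s\Big(k\log(1+s)+\log\Big(1-\frac\eta{f(0)}\Big)\Big)\ge kf(0)-\frac{ks}2-\frac{2\eta}s .
\]
We take $s=\sqrt\eta$. If instead $f(0)<2\eta$, then $f'(0)\ge0\ge kf(0)-2k\eta$. In both cases, \eqref{eq-W} and \eqref{eq-qprime} give $q'(0)\ge-C_1\sqrt\eps$.

For the second bound, put $\zeta=L_\eps^{n-1}-\langle M^{n-1}\rangle$. By (V2), $\zeta$ is nonnegative on nef classes, and $L_\eps\cdot\langle M^{n-1}\rangle\ge\vol(M)$. As $L_\eps-\eps H=D$ is nef,
\[
\eps H\cdot\zeta\le L_\eps\cdot\zeta\le V_\eps-\vol(M).
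\]
Hence $q'(0)\ge f'(0)-W'(0)=-n\,(\eps H\cdot\zeta)/V_\eps\ge-n(1-q(0))$.
\end{proof}

\subsection{The tail estimate}
Fix $L=L_\eps$ and a divisorial measure $\mu=\sum m_i[v_i]$. Let $\xi$ attain the supremum in \eqref{eq-energy}. After adding a constant to all the $\xi_i$, we may assume that
\[
\sup\{\lambda:q_L(\xi,\lambda)>0\}=0 .
\]
Put
\[
p(\lambda)=1-q_L(\xi,\lambda),\qquad T(\mu)=\sum_im_iT_L(v_i).
\]
The function $p$ is nondecreasing, and it vanishes for $\lambda\le\min_i\xi_i$.

\begin{lem}\label{lem-tail}
For every $\tau>0$,
\[
\int_{-\infty}^{-\tau}p(\lambda)\,d\lambda\le p(-\tau)^{1/n}\,T(\mu).
\]
\end{lem}

\begin{proof}
Let $\xi_i'=\max\{\xi_i,-\tau\}$. Then $q_L(\xi',\lambda)=1$ for $\lambda\le-\tau$, and $q_L(\xi',\lambda)\ge q_L(\xi,\lambda)$ for all $\lambda$. By the maximality of $\xi$,
\[
\int_{-\infty}^{-\tau}p(\lambda)\,d\lambda\le S_L(\xi')-S_L(\xi)\le\sum_im_i(\xi_i'-\xi_i)=\sum_im_i(-\tau-\xi_i)_+ .
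\]
Consider an index $i$ with $t:=-\tau-\xi_i>0$. Since $q_L(\xi,-\tau)>0$, the valuation $v_i$ is nontrivial, and
\[
0<q_L(\xi,-\tau)\le\frac{\vol(L-tv_i)}{L^n}.
\]
Lemma \ref{lem-cone} now gives $t\le p(-\tau)^{1/n}\,T_L(v_i)$. Summing over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume that $T(\mu)>0$, since otherwise $\mu$ is the Dirac mass at the trivial valuation. For $s\ge0$ we have
\[
\|\mu\|_{L_{(1+s)\eps}}\ge S_{L_{(1+s)\eps}}(\xi)-\sum_im_i\xi_i,
\]
with equality at $s=0$. Writing $q_\lambda(s)=q_{L_{(1+s)\eps}}(\xi,\lambda)$, we get
\[
\nabla_{\eps H}\|\mu\|_L\ge\liminf_{s\to0^+}\int_{\min_i\xi_i}^\infty\frac{q_\lambda(s)-q_\lambda(0)}s\,d\lambda .
\]
For $\lambda>0$ the integrand is nonnegative, because $q_\lambda(0)=0$. For $\lambda<0$ it is at least $-n$, because $q_\lambda(s)\ge(1+s)^{-n}q_\lambda(0)$ by (V1) and \eqref{eq-W}. So Fatou's lemma applies. With $\eta=C_1\sqrt\eps$, Proposition \ref{prop-derivative} yields
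\begin{equation}\label{eq-int}
\nabla_{\eps H}\|\mu\|_L\ge-\int_{-\infty}^0\min\{\eta,\ np(\lambda)\}\,d\lambda .
\end{equation}

Letting $\tau\to0$ in Lemma \ref{lem-tail} shows that $\int_{-\infty}^0p\le T(\mu)$. Since $p$ is nondecreasing, it follows that $p(-\tau)\le T(\mu)/\tau$ for all $\tau>0$. Take $\tau=T(\mu)/\sqrt\eta$, so that $p(-\tau)\le\sqrt\eta$. Splitting the integral in \eqref{eq-int} at $-\tau$ and using Lemma \ref{lem-tail} again, we obtain
\[
\nabla_{\eps H}\|\mu\|_L\ge-\big(\eta^{1/2}+n\eta^{1/(2n)}\big)\,T(\mu).
\]
Finally, $T_{L_\eps}(v)\le T_{L_1}(v)\le A(v)/\alpha(L_1)$ for every $v$. Thus $T(\mu)\le\Ent(\mu)/\alpha(L_1)$, and the theorem follows.
\end{proof}

\section{K-stability and the limiting $\delta$-invariant}\label{sec-main}

We keep Notation \ref{ntt}.

\subsection{Existence of the limit}

\begin{lem}\label{lem-rkt}
Let $P$ and $\Theta$ be nef classes on a resolution of $X$, and assume that $L_\eps-P$ is pseudoeffective. Then
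\[
P^\nu\cdot\Theta^k\ge\frac{P^n}{V_\eps}\,(D^\nu\cdot\Theta^k).
\]
\end{lem}

\begin{proof}
We have $\binom nkP^k\cdot D^\nu\le\binom nkL_\eps^k\cdot D^\nu=V_\eps^0\le V_\eps$. Now apply (V5).
\end{proof}

\begin{prop}\label{prop-limit}
With $C$ as in Theorem \ref{thmB}, the function
\begin{equation}\label{eq-monotone}
\eps\longmapsto\delta(L_\eps)^{-1}+4nC\eps^{1/(4n)}
\end{equation}
is nondecreasing on $(0,1]$. The limit $\delta_\infty(D)=\lim_{\eps\to0}\delta(L_\eps)$ exists in $(0,\infty]$ and is independent of $H$.
\end{prop}

\begin{proof}
Apply Theorem \ref{thmB} to a Dirac mass $[v]$. As the energy is $C^1$, the inequality extends to real $\eps$. It says that $S_{L_\eps}(v)/A(v)+4nC\eps^{1/(4n)}$ is nondecreasing. Taking the supremum over $v$ proves the first assertion, and the existence of the limit follows. Denote this limit for the moment by $\delta^H_\infty$.

Let $H'$ be another ample $\Q$-line bundle, and let $\eps'>0$. Given $v$ and a rational $t<T_{L_\eps}(v)$, let $P$ be one of the nef classes $P_m$ that (V3) attaches to $L_\eps-tv$. By Lemma \ref{lem-rkt},
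\[
\vol(L_\eps+\eps'H'-tv)\ge(P+\eps'H')^n\ge\binom nk\eps'^{\,k}(D^\nu\cdot H'^{\,k})\,\frac{P^n}{V_\eps}.
\]
We pass to the limit in $m$, integrate in $t$, divide by $A(v)$ and take the supremum over $v$. The result is
\[
\frac1{\delta(L_\eps+\eps'H')}\ge\frac{\binom nk\eps'^{\,k}(D^\nu\cdot H'^{\,k})}{(L_\eps+\eps'H')^n}\cdot\frac1{\delta(L_\eps)} .
\]
Let $\eps\to0$, using the continuity of $\delta$ on the ample cone, and then let $\eps'\to0$. The first factor on the right tends to $1$, so $\delta_\infty^{H'}\le\delta_\infty^H$. Equality follows by symmetry.
\end{proof}

\subsection{The limit of the stability threshold}

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $\delta_\infty=\delta_\infty(D)$. Since $K_X+\Delta=-L_\eps+\eps H$, the homogeneity of the energy gives
\begin{equation}\label{eq-mabuchi}
\Ent(\mu)+\nabla_{K_X+\Delta}\|\mu\|_{L_\eps}=\Ent(\mu)-\|\mu\|_{L_\eps}+\nabla_{\eps H}\|\mu\|_{L_\eps}.
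\end{equation}
For small $\eps$, Theorem \ref{thmB} and \eqref{eq-delta} therefore imply
\[
\sigma(L_\eps)\ge\big(1-C\eps^{1/(4n)}\big)\,\delta(L_\eps)-1 .
\]
Hence $\liminf_{\eps\to0}\sigma(L_\eps)\ge\delta_\infty-1$.

For the opposite inequality we may assume that $\delta_\infty<\infty$. Fix a rational number $s\in(0,1)$. For each $\eps$, choose a divisorial valuation $v_\eps$ such that
\[
A(v_\eps)=1,\qquad S_{L_\eps}(v_\eps)\ge\delta(L_\eps)^{-1}-\eps ,
\]
and put $S(x)=S_{L_{(1+x)\eps}}(v_\eps)$. Then $S(0)\to\delta_\infty^{-1}$ as $\eps\to0$. Since $S(s)\le\delta(L_{(1+s)\eps})^{-1}$, we also have $\limsup_{\eps\to0}(S(s)-S(0))\le0$.

By (V2), the function
\[
S(x)W(x)=\frac1{V_\eps}\int_0^\infty\vol(L_\eps+x\eps H-tv_\eps)\,dt
\]
is convex for $x\ge0$. So its derivative at $0$ is at most its difference quotient on $[0,s]$, that is,
\[
S'(0)\le W(s)\,\frac{S(s)-S(0)}s+S(0)\Big(\frac{W(s)-1}s-W'(0)\Big).
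\]
Recall that $W$ is a convex combination of the functions $(1+s)^j$ with $j\le n$. Hence $1\le W(s)\le2^n$, and the last bracket is at most $2^ns$. It follows that $\limsup_{\eps\to0}S'(0)\le2^ns/\delta_\infty$.

Now apply \eqref{eq-mabuchi} to $\mu=[v_\eps]$. This gives
\[
\limsup_{\eps\to0}\sigma(L_\eps)\le\limsup_{\eps\to0}\frac{1-S(0)+S'(0)}{S(0)}\le\delta_\infty-1+2^ns .
\]
Letting $s\to0$ proves the formula for the limit. Assertions (1) and (2) then follow from Theorem \ref{thm-ytd}.
\end{proof}

\subsection{Numerical dimension one}
In this subsection $\nu=1$ and $n\ge2$. Let $\gamma$ be the infimum in Theorem \ref{thmC}. If $B\equiv D$ is effective, then $v(B)\le T_{L_1}(v)$ for every $v$. Hence $\gamma\ge\alpha(L_1)>0$. We use the convention $1/\infty=0$.

Fix a log resolution $X'\to X$ of $(X,\Delta)$ and a very ample divisor $\Theta$ on $X'$. For classes on $X'$ put
\[
\langle B,B'\rangle=B\cdot B'\cdot\Theta^{n-2},\qquad\deg B=\frac{B\cdot\Theta^{n-1}}{D\cdot\Theta^{n-1}} .
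\]
We record three elementary facts.

First, since $(X,\Delta)$ is klt, there is a constant $c>0$ with $A(v)\ge c\,A_{X'}(v)$ for all $v$.

Second, every effective $\R$-divisor $B$ on $X'$ that is numerically proportional to $D$ satisfies
\begin{equation}\label{eq-gamma}
v(B)\le\gamma^{-1}(\deg B)\,A(v).
\end{equation}
Indeed, such divisors with support in a fixed finite union of prime divisors form a rational polyhedral cone. So we may assume that $B$ is a $\Q$-divisor with $B\equiv D$. As $X$ has rational singularities, $\mathrm{Pic}^0(X)=\mathrm{Pic}^0(X')$. Hence $B$ is the pullback of an effective $\Q$-Cartier $\Q$-divisor on $X$, and \eqref{eq-gamma} holds by the definition of $\gamma$.

Third, $\langle D,D\rangle=0$. By the Hodge index theorem, $-\langle\cdot,\cdot\rangle$ therefore makes
\[
\mathbb E=D^\perp/\R D
\]
a Euclidean space, where $D^\perp$ is the orthogonal complement of $D$ in $N^1(X')_\R$. Consider the prime divisors that lie in $D^\perp$ and have nonzero image in $\mathbb E$. Their images have pairwise nonpositive scalar products, so there are only finitely many of them. Call them $F_1,\dots,F_\ell$.

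\begin{prop}\label{prop-fixed}
For every $\eta>0$ there is $\eps_0>0$ with the following property. Let $\eps<\eps_0$, let $\Lambda\subset|mL_\eps|$ be a nonempty linear system on $X'$, and let $mN$ be its fixed divisor. Then, for every divisorial valuation $v$,
\[
\frac{v(\Lambda)}m\le\Big(\frac{\deg N}\gamma+\eta\Big)A(v).
\]
\end{prop}

\begin{proof}
Choose a positive integer $b$ such that $(b-n)\Theta-K_{X'}-H$ is ample. Let $j$ be a large integer such that $jD$ is Cartier, and assume that $\eps\le1/j$. In this proof, $C'$ denotes constants that do not depend on $j$, $\eps$, $\Lambda$ or $v$.

Write the multiplier ideal of $\frac jm\Lambda$ on $X'$ as
\[
\mathcal J=\mathcal O_{X'}(-G)\cdot\mathfrak b,
\]
where $G=\lfloor jN\rfloor$ and $\mathfrak b$ is cosupported in codimension at least two. By the definition of multiplier ideals,
\begin{equation}\label{eq-mult}
\frac{v(\Lambda)}m\le\frac{v(G)+v(\mathfrak b)+A_{X'}(v)}j .
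\end{equation}
Put $Q=jD+b\Theta$ and $R=Q-G$. By Nadel vanishing and Castelnuovo--Mumford regularity \cite[\S9.4]{Laz}, the sheaf $\mathcal J(Q)=\mathfrak b(R)$ is globally generated. In particular $|R|$ has no fixed component, so $\langle R,G\rangle\ge0$. As $Q$ is ample and $\langle D,D\rangle=0$, we get
\begin{equation}\label{eq-RQ}
0\le\langle R,R\rangle\le\langle R,Q\rangle\le\langle Q,Q\rangle\le C'j .
\end{equation}

We first bound $v(\mathfrak b)$. Two general sections of $\mathfrak b(R)$ cut out a cycle of codimension two whose $\Theta$-degree is $\langle R,R\rangle$. The multiplicity of this cycle at a point $x$ is at least $(\ord_x\mathfrak b)^2$, and at most its degree. So $\ord_x\mathfrak b\le C'\sqrt j$ for all $x$. On a smooth variety $\lct_x(\mathfrak b)\ge1/\ord_x\mathfrak b$, and therefore
\begin{equation}\label{eq-b}
v(\mathfrak b)\le C'\sqrt j\,A(v).
\end{equation}

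We next bound $v(G)$. The number $\langle G,D\rangle$ lies in a fixed discrete subgroup of $\Q$, and
\[
0\le\langle G,D\rangle\le j\langle L_\eps,D\rangle=j\eps\langle H,D\rangle .
\]
So it vanishes once $\eps$ is small enough in terms of $j$. All components of $G$ then lie in $D^\perp$, and we can write
\[
G/j=B_0+\sum_{i=1}^\ell x_iF_i,
\]
where $x_i\ge0$ and $B_0$ is effective and numerically proportional to $D$. By \eqref{eq-RQ},
\[
\langle G,G\rangle=\langle Q-R,Q-R\rangle\ge-2\langle R,Q\rangle\ge-C'j .
\]
Thus the image of $\sum x_iF_i$ in $\mathbb E$ has norm at most $C'/\sqrt j$.

By Hoffman's error bound for systems of linear inequalities \cite{Hof}, there are numbers $x_i'\ge0$ with $|x_i-x_i'|\le C'/\sqrt j$ such that $\sum x_i'F_i$ maps to zero in $\mathbb E$. The divisor $B=B_0+\sum x_i'F_i$ is effective and numerically proportional to $D$, and $\deg B\le\deg N+C'/\sqrt j$. Using \eqref{eq-gamma} and $v(F_i)\le C'A(v)$, we obtain
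\begin{equation}\label{eq-G}
\frac{v(G)}j\le\Big(\frac{\deg N}\gamma+\frac{C'}{\sqrt j}\Big)A(v).
\end{equation}
The proposition follows from \eqref{eq-mult}, \eqref{eq-b} and \eqref{eq-G}, by choosing first $j$ and then $\eps_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $B\equiv D$ be effective, and let $v$ compute $\lct(X,\Delta;B)$. Then
\[
S_{L_\eps}(v)\ge v(B)\int_0^1\frac{((1-x)D+\eps H)^n}{V_\eps}\,dx .
\]
The integral tends to $\int_0^1(1-x)\,dx=1/2$ as $\eps\to0$. Hence $\delta_\infty(D)\le2\gamma$.

For the converse, fix $\eta>0$. Let $\eps$ be so small that Proposition \ref{prop-fixed} applies and $\deg L_\eps\le1+\eta$. Let $v$ be a divisorial valuation with $A(v)=1$, and let $t<T_{L_\eps}(v)$ be a positive rational number. Let $\Lambda_m\subset|mL_\eps|$ be the system of divisors on which $v$ takes a value at least $mt$. Write $mN_m$ for its fixed divisor on $X'$, and $mP_m$ for its moving part on a resolution of its base ideal. By Lemma \ref{lem-rkt},
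\[
\deg N_m=\deg L_\eps-\frac{P_m\cdot\Theta^{n-1}}{D\cdot\Theta^{n-1}}\le1+\eta-\frac{P_m^n}{V_\eps}.
\]
Proposition \ref{prop-fixed} and (V3) now give
\[
t\le\frac1\gamma\Big(1+\eta-\frac{\vol(L_\eps-tv)}{V_\eps}\Big)+\eta .
\]
If $\gamma=\infty$, this shows that $S_{L_\eps}(v)\le T_{L_\eps}(v)\le\eta$. Otherwise it shows that
\[
S_{L_\eps}(v)\le\int_0^\infty(1+\eta+\gamma\eta-\gamma t)_+\,dt=\frac{(1+\eta+\gamma\eta)^2}{2\gamma}.
\]
These bounds are uniform in $v$, and $\eta$ is arbitrary. Hence $\delta_\infty(D)\ge2\gamma$.
\end{proof}

\subsection{Applications to blow-ups of $\PP^2$ and $\PP^3$}

\begin{proof}[Proof of Corollary \ref{corD} (1)]
A nef and big anticanonical class is semiample. So $K_X^2=0$, and $-K_X$ has numerical dimension one. By Riemann--Roch there is a divisor $B\in|-K_X|$.

If some $|-mK_X|$ had a nonzero moving part, the Hodge index theorem would show that this part is proportional to $-K_X$ and has square zero. It would then be base point free, and $-K_X$ would be semiample. Moreover, numerical and $\Q$-linear equivalence agree on $X$. So $B$ is the only effective $\Q$-divisor numerically equivalent to $-K_X$, and Theorem \ref{thmC} gives
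\[
\delta_\infty(-K_X)=2\lct(X;B).
\]
If $B$ has a component of multiplicity at least three, this number is at most $2/3$.

Suppose that $B$ is reduced. It is connected, since $H^1(X,K_X)=0$, and it has arithmetic genus one. Let $\delta_x$ and $r_x$ be the delta invariant and the number of branches of the curve singularity $(B,x)$. The genus formula gives $\sum_x(\delta_x-r_x+1)\le1$. Hence the singularities of $B$ are nodes, cusps, tacnodes or ordinary triple points. Their log canonical thresholds are $1$, $5/6$, $3/4$ and $2/3$, so $\delta_\infty(-K_X)\ge4/3$. In both cases we conclude by Theorem \ref{thmA}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD} (2)]
Put $D=-\frac12K_X$, and identify $\Gamma$ with its strict transform. The strict transforms of the quadrics containing $\Gamma$ form a pencil $\{Z_z\}_{z\in\PP^1}$ in $|D|$, whose base scheme is $\Gamma$. Since $D\cdot\Gamma=0$, the class $D$ is nef of numerical dimension two. It is not semiample, because $D|_\Gamma$ is not torsion. By Theorem \ref{thmA}, it suffices to prove that $\delta_\infty(D)=3$.

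Each quadric containing $\Gamma$ is either smooth or a cone over a smooth conic with vertex outside $\Gamma$. So every member $Z$ of the pencil is a rational surface with at most one node, and $(X,Z)$ is plt. The curve $\Gamma$ lies in the smooth locus of $Z$, and its normal bundle in $Z$ is the non-torsion bundle $D|_\Gamma$ of degree zero. Therefore $\Gamma$ is the only effective $\Q$-divisor on $Z$ numerically equivalent to $D|_Z$. By Theorem \ref{thmC},
\begin{equation}\label{eq-two}
\lim_{\eps\to0}\delta(Z,L_\eps|_Z)=2 .
\end{equation}

We claim that the lower bound in \eqref{eq-two} is uniform in $Z$. The invariants $\alpha$ and $\delta$ are Zariski lower semicontinuous in $\Q$-Gorenstein families of polarized klt varieties \cite{BL}. So one constant $C$ in \eqref{eq-monotone} works for all the surfaces $Z_z$. For $\eta>0$, the set of $z$ at which the function \eqref{eq-monotone} is smaller than $\frac12+\eta$ is Zariski open. These sets increase as $\eps$ decreases, and they cover $\PP^1$. Hence one of them equals $\PP^1$, which proves the claim.

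As $\eps\to0$ we have
\[
S_{L_\eps}(\ord_Z)\longrightarrow\int_0^1(1-u)^2\,du=\frac13 .
\]
In particular $\delta_\infty(D)\le3$.

For the converse we use the inequality of Abban and Zhuang \cite[\S3]{AZ}. Let $R_u$ be the restricted linear series of $L_\eps-uZ$ on $Z$. The function $\rho_\eps(u)=3\vol(R_u)/V_\eps$ is a probability density on $\R_{\ge0}$. Since the surfaces $Z$ cover $X$, the inequality reads
\[
\frac1{\delta(X,L_\eps)}\le\sup_Z\ \max\Big\{S_{L_\eps}(\ord_Z),\ \sup_w\frac1{A_Z(w)}\int_0^\infty\rho_\eps(u)\,S(R_u;w)\,du\Big\}.
\]
Here $w$ runs over the nontrivial divisorial valuations on $Z$, and $S(R_u;w)$ is the expected vanishing order of $R_u$ along $w$.

Fix $\eta\in(0,1)$. For $u\le1-\eta$, the class $L_\eps-uZ\equiv(1-u)L_{\eps/(1-u)}$ is ample, so $R_u$ is complete in large degrees. By the claim,
\[
S(R_u;w)\le(1-u)\big(\tfrac12+o(1)\big)A_Z(w),\qquad\rho_\eps(u)=2(1-u)+o(1),
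\]
uniformly in $Z$, $w$ and $u\le1-\eta$. The remaining values of $u$ have total mass $\eta^2+o(1)$. For these we use $S(R_u;w)\le T_{L_1|_Z}(w)\le C'A_Z(w)$, where $C'$ does not depend on $Z$. Therefore
\[
\frac1{\delta_\infty(D)}\le\max\Big\{\frac13,\ \int_0^1(1-u)^2\,du+C'\eta^2\Big\}.
\]
Letting $\eta\to0$ gives $\delta_\infty(D)\ge3$, as required.
\end{proof}

\end{document}
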